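\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\BL}{\mathbb L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ip}{\mathrm{IP}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\comm}{\mathrm{comm}}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hf}{{h\Z/2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
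\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The L-fundamental class of an IP-space]{A Short Construction of the
L-Homology Fundamental Class for IP-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
IP-spaces are pseudomanifolds whose middle perversity intersection homology
satisfies Poincar\'e duality over $\Z$ for local reasons. Banagl, Laures and
McClure proved that the symmetric signature is an $E_\infty$ ring map from IP
bordism to symmetric $L$-theory, that the resulting fundamental class assembles
to the symmetric signature over the group ring, and that the stratified Novikov
conjecture follows from the strong Novikov conjecture. We give a short proof of
all these results. It uses a perversity on $X\times X$ that is compatible with
products, a cell-by-cell lifting argument, and the dual cones of a
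triangulation.
\end{abstract}

\maketitle

\section{Introduction}

Goresky and Siegel \cite{GS} found two conditions on the links of a PL
pseudomanifold which force its middle perversity intersection homology to be
self-dual over the integers. The spaces that satisfy them are called IP-spaces.
Their bordism groups form a homology theory $\Omega^\ip_*$, whose coefficients
were computed by Pardon \cite{Pa}.

For a closed oriented $n$-manifold $M$, Ranicki \cite{Ra} refined the signature
to a fundamental class $[M]_\BL\in\BL^\bullet_n(M)$, where $\BL^\bullet$ is the
connective symmetric $L$-spectrum of $\Z$. Rationally this class is the
Poincar\'e dual of the Hirzebruch $L$-class. Assembly sends it to the symmetric
signature in $L^n(\Z[\pi_1M])$, which is a homotopy invariant. These two facts
reduce the homotopy invariance of higher signatures to the rational injectivity
of assembly.

For singular spaces, such a class was announced by Cappell, Shaneson and
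Weinberger \cite{CSW}. Sheaf-theoretic approaches are due to Eppelmann \cite{Ep}
and, with $2$ inverted in the coefficient ring, to Woolf \cite{Wo}; there is an
analytic theory in \cite{ALMP}. Friedman and McClure \cite{FM1} defined the
symmetric signature of a Witt space by means of the diagonal and the cross
product. Building on this and on the ad theories of \cite{LM1,LM2}, Banagl,
Laures and McClure \cite{BLM} proved the following statements, which are the
subject of this paper.
\begin{enumerate}
\item The symmetric signature gives a map $\Sig$ from the Quinn spectrum of IP
bordism to $\BL^\bullet$, and $\Sig$ is weakly equivalent to a map of commutative
ring spectra (Definition \ref{d:sig}, Theorem \ref{t:comm}).
\item This map gives each closed oriented IP-space $X$ a class $[X]_\BL$. The
class is PL invariant and extends Ranicki's (Theorem \ref{t:class}), assembles
to the symmetric signature (Theorem \ref{t:asm}), and is multiplicative (Theorem
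\ref{t:prod}).
\item Rationally $[X]_\BL$ is the Goresky--MacPherson $L$-class (Lemma
\ref{l:L}). The higher signatures of $X$ are stratified homotopy invariants if
$\pi_1X$ satisfies the strong Novikov conjecture (Theorem \ref{t:nov}).
\end{enumerate}

We keep the spectra of \cite{BLM} but use none of its results. Three changes
account for the shorter proof.

First, we do not ask that intersection chains form an algebraic ad. We use any
algebraic ad that maps quasi-isomorphically to them, and we build such a
\emph{model} from mapping cylinders. This avoids the splitting and subdivision
results for intersection chains.

Second, we change the perversity on $X\times X$. The one in \cite{FM1,BLM} is
not preserved by cross products, which leads in \cite{BLM} to perversities
indexed by partitions and to an adaptation of the rectification argument of
\cite{LM2}. The perversity of Lemma \ref{l:g} is preserved, so $\Sig$ becomes a
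zigzag of strictly multiplicative maps. The usual action of the Barratt--Eccles
operad on a permutative category \cite{BE,May} then gives the $E_\infty$
structure.

Third, we compute $[X]_\BL$ from dual cones, as Ranicki does for manifolds.
Assembly becomes a Mayer--Vietoris argument. It needs no functorial models for
module categories, and duality over the group ring comes out as a consequence.

The inputs from intersection homology are standard theorems over $\Z$, which we
list in Section \ref{s:ih}. Section \ref{s:ad} collects what we need about ad
theories, and Section \ref{s:ip} treats IP-ads by the mock bundle methods of
\cite{BRS}. The map $\Sig$ is constructed in Section \ref{s:sig} and the
fundamental class in Section \ref{s:class}. Sections \ref{s:asm}, \ref{s:nov}
and \ref{s:comm} deal with assembly, higher signatures and products.

\begin{remark}
As in \cite{BLM}, $L^n(\Z\pi)$ is the cobordism group of $n$-dimensional
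symmetric Poincar\'e complexes which are \emph{finite}, that is, bounded and
finitely generated free. We use Ranicki's formula for the assembly map; for its
homotopy-theoretic characterization see \cite{WW,HP}. Signs follow the Koszul
rule.
\end{remark}

\section{Review of IP-spaces and intersection chains}\label{s:ih}

Our reference is \cite{Fr}. Stratifications are PL and have no strata of
codimension one. A PL pseudomanifold is an \emph{IP-space} if, for one and hence
every stratification, each link $\Lambda$ has $IH_l^{\bar m}(\Lambda;\Z)=0$ when
$\dim\Lambda=2l$, and $IH_l^{\bar m}(\Lambda;\Z)$ torsion free when
$\dim\Lambda=2l+1$. A \emph{$\partial$-IP-space} is a PL pseudomanifold with
collared boundary whose interior is an IP-space. Both classes are closed under
products \cite[\S9.1]{Fr}.

Let $c(x)$ be the codimension of the stratum through $x$ in the intrinsic
stratification. This is the coarsest stratification. It is preserved by open PL
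embeddings, and $c(x,t)=c(x)$ on $X\times\R$ \cite[\S2.10]{Fr}. So the IP
condition is local, and it holds for $X$ if and only if it holds for
$X\times\R$. At a boundary point we define $c$ by means of the IP-space
$\partial X$. Then $c$ is constant along collar lines, and on a product
\begin{equation}\label{e:c}
c(x,y)\le c(x)+c(y).
\end{equation}

It is convenient to record a perversity $\bar p$ by the function
$h=\mathrm{codim}-\bar p$. Given any function $h:Y\to\Z_{\ge0}$, call a singular
simplex $s:\Delta^i\to Y$ \emph{allowable} if each $u\in\Delta^i$ has at least
$h(s(u))$ vanishing barycentric coordinates. Let $IS^h(Y)$ be the complex of
integral chains $\xi$ such that $\xi$ and $\partial\xi$ consist of allowable
simplices. Maps and homotopies which do not increase $h$ induce chain maps and
chain homotopies. The shuffle product is strictly associative, unital and graded
commutative, and it restricts to a cross product
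\begin{equation}\label{e:cross}
\times:IS^h(Y)\otimes IS^{h'}(Y')\to IS^{h''}(Y\times Y')
\quad\text{if } h''(y,y')\le h(y)+h'(y')
\end{equation}
\cite[\S5.2]{Fr}. Put $e(0)=0$ and $e(a)=\lfloor a/2\rfloor+1$ for $a>0$. Then
\[
\cB(X)=IS^c(X),\qquad \cC(X)=IS^{e\circ c}(X)
\]
are the intersection chains of perversity $\bar0$ and of upper middle perversity
$\bar n$. Call a function $h(a,b)$ of two codimensions a \emph{K\"unneth
function} if $e(a)+e(b)-h(a,b)$ lies in $\{0,1,2\}$ and vanishes when $ab=0$. We
regard it as a function on a product of two stratified spaces.

On a $\partial$-IP-space the two middle perversities give the same homology, and
both satisfy the local torsion condition of \cite{GS}. The following results
therefore apply over $\Z$.
\begin{itemize}
\item[(I1)] Intersection homology of filtered spaces satisfies excision for open
covers \cite[\S4.4]{Fr}.
\item[(I2)] Using another stratification in place of the intrinsic one gives
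quasi-isomorphic subcomplexes of $\cB(X)$ and $\cC(X)$. Their homology is
finitely generated if $X$ is compact \cite[\S\S5.4--5.5]{Fr}.
\item[(I3)] For $\partial$-IP-spaces with any stratifications and a K\"unneth
function $h$, the cross product $\cC(X)\otimes\cC(Y)\to IS^h(X\times Y)$ is a
quasi-isomorphism \cite[\S6.4]{Fr}.
\item[(I4)] If $X$ is a compact oriented $\partial$-IP-space of dimension $n$,
its orientation class in $H_n(X,\partial X)$ has a unique lift
$\Gamma_X\in H_n\cB(X,\partial X)$ \cite[\S\S8.1, 8.3]{Fr}.
\item[(I5)] Let $X$ be as in (I4), and let $h$ be a K\"unneth function with
$h(a,a)\le a$. Let $\delta\in H_n(\cC(X,\partial X)\otimes\cC(X))$ be the class
whose cross product in $IS^h(X\times X,\partial X\times X)$ is the diagonal
class $\Delta_*\Gamma_X$. Then the slant product with $\delta$ is an isomorphism
\[
H^i\Hom(\cC(X),\Z)\to H_{n-i}\cC(X,\partial X).
\]
This is Lefschetz duality \cite[\S\S7.2, 8.3]{Fr}. The cap product is defined
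there with the smallest K\"unneth function, but by (I3) the class $\delta$ does
not depend on $h$.
\end{itemize}

\section{Review of ad theories}\label{s:ad}

\subsection{Quinn spectra}
An ad theory \cite[Definition 3.10]{LM1} assigns to each ball complex $K$ a set
$\ad^k(K)$ of \emph{$K$-ads of degree $k$}. These are diagrams with an object of
dimension $\dim\sigma-k$ for each oriented cell $\sigma$. A $(K,L)$-ad is a
$K$-ad that is trivial on $L$. Besides formal axioms there are two requirements.
A $K$-ad has a natural \emph{cylinder} on $K\times I$. An ad on a subdivision of
$K$ can be \emph{glued} to a $K$-ad, without change on subcomplexes that were
not subdivided. We use the following facts.
\begin{itemize}
\item[(Q1)] Bordism classes of $(K,L)$-ads form a cohomology theory, whose
suspension isomorphism is reindexing over $(I,\partial I)\times(K,L)$. It is
represented by the Quinn spectrum $\bQ$, with $Q_k=|\ad^k(\Delta^\bullet)|$. An
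ad on an ordered simplicial complex corresponds to the evident map to $Q_k$
\cite[\S\S14--16]{LM1}.
\item[(Q2)] The realizations $M_k$ of the $k$-fold semisimplicial sets
$\ad^k(\Delta^\bullet\times\dots\times\Delta^\bullet)$ form a symmetric spectrum
$\bM$ equivalent to $\bQ$, and $Q_k\subset M_k$ is a weak equivalence for
$k\ge1$. A strictly associative and unital product of ads makes $\bM$ a ring
spectrum \cite[\S\S17--18]{LM1}.
\end{itemize}

\begin{lemma}\label{l:ext}
If $L\subset K$ is a homotopy equivalence, every $L$-ad extends to $K$.
\end{lemma}

\begin{proof}
Suppose first that $K$ is obtained by adding a cell $\sigma$ and a free face.
The rest of $\partial\sigma$ is a ball $A$, and $A\times I$ is isomorphic,
relative to $A$, to a subdivision of $\sigma$. So we may take the cylinder on
$A$ and glue. It follows that ads on $K\times0\cup L\times I$ always extend to
$K\times I$. In the general case (Q1) gives a $K$-ad whose restriction is
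bordant to the given ad. Extend this bordism to $K\times I$ and restrict to
$K\times1$.
\end{proof}

Call $K$ \emph{prismatic} if it is a subcomplex of a product of simplices. The
definition of $\bQ$ and $\bM$ involves only such complexes. Suppose that
$\ad'(K)$, for prismatic $K$, consists of ads with some extra data, given
compatibly on the closed cells. Define $M'_k$ in the same way as $M_k$.

\begin{lemma}\label{l:lift}
Suppose that, for every ad on a prismatic $K$, extra data given on a subcomplex
can be extended to $K$. Then $M'_k\to M_k$ is a weak equivalence for $k\ge1$,
and so is $Q'_k\to Q_k$.
\end{lemma}

\begin{proof}
Fix a product $P$ of $k-1$ simplices. By Lemma \ref{l:ext},
$\ad^k(\Delta^\bullet\times P)$ is a Kan semisimplicial set. The map to it from
$(\ad')^k(\Delta^\bullet\times P)$ has the lifting property for all
$\partial\Delta^n\subset\Delta^n$. Hence the source is Kan, and the map is a
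weak equivalence by simplicial approximation \cite[\S5]{RS2}. Now realize in the
remaining variables.
\end{proof}

\subsection{Ads of symmetric Poincar\'e complexes}
For a fixed degree $k$, let $w$ be the functor on the cells of $K$ given by the
shifted cellular chains $w_\sigma=\Z[-k]\otimes\cl(\sigma)$. An oriented cell
$\sigma$ is a generator of degree $\dim\sigma-k$. Thus $w$ is a finite complex
of free functors. In particular, natural chain maps out of $w$ lift up to
natural homotopy through objectwise quasi-isomorphisms, and a lift and homotopy
given on a subcomplex can be extended.

For a functor $E$ from cells to chain complexes put
$E_L=\colim_{\sigma\in L}E_\sigma$. Call $E$ \emph{well-behaved} if each map
$E_{\partial\sigma}\to E_\sigma$ is a degreewise split monomorphism.
Equivalently, $E_\sigma=\bigoplus_{\tau\subset\sigma}E(\tau)$ as a functor to
graded groups. If $K$ is prismatic and $C$ is well-behaved, then so is
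$\sigma\mapsto C_\sigma\otimes C_\sigma$: assign the summand
$C(\tau)\otimes C(\tau')$ to the smallest cell containing $\tau$ and $\tau'$.

Let $\varepsilon:W\to\Z$ be the standard free $\Z[\Z/2]$-resolution, and write
$E^\hf=\Hom_{\Z/2}(W,E)$. Let $C$ be a well-behaved functor whose values are
free complexes with finitely generated total homology.

A \emph{symmetric ad} \cite[\S9]{LM1} is such a $C$ with a natural chain map
$\psi:w\to(C\otimes C)^\hf$ that is \emph{nondegenerate}. This means that, for
each $\sigma$, the class of $\psi(\sigma)_0$ in
$H_*(C_\sigma\otimes C_\sigma,(C\otimes C)_{\partial\sigma})$ induces an
isomorphism
\[
H^i\Hom(C_\sigma,\Z)\to H_{\dim\sigma-k-i}(C_\sigma/C_{\partial\sigma}).
\]
The spectrum $\bM^\Z$ of this theory is Ranicki's periodic symmetric
$L$-spectrum, and $\BL^\bullet$ is its connective cover.

A \emph{relaxed ad} \cite[\S12]{LM2} consists of such a $C$, a well-behaved
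functor $D$ to complexes with $\Z/2$-action, a natural equivariant
quasi-isomorphism $\beta:C\otimes C\to D$, and a natural chain map
$\varphi:w\to D^{\Z/2}$. The classes $\beta_*^{-1}[\varphi(\sigma)]$ must be
nondegenerate in the same sense. Relaxed ads are multiplied by tensoring all the
data, and they give a ring spectrum $\bM_\rel$. The map
\[
\iota(C,\psi)=(C,\Hom(W,C\otimes C),\varepsilon^*,\psi)
\]
induces a weak equivalence $\bM^\Z\to\bM_\rel$ which respects products
\cite[\S13]{LM2}. We identify the two spectra by $\iota$.

\begin{lemma}\label{l:cmp}
Let $(C,D,\beta,\varphi)$ be a relaxed ad on a prismatic pair. There is a
natural chain map $\psi:w\to(C\otimes C)^\hf$ such that $\beta\psi$ and
$\varphi$ are naturally homotopic as maps to $D^\hf$. For every such $\psi$, the
pair $(C,\psi)$ is a symmetric ad with the same cohomology class.
\end{lemma}

\begin{proof}
The lifting property of $w$ gives $\psi$, and the two nondegeneracy conditions
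concern the same classes. The relative lifting property on $K\times I$ shows
that the bordism class of $(C,\psi)$ depends only on that of the relaxed ad. For
the relaxed ad $\iota(C,\psi)$ we may choose $\psi$ itself, because the maps
$1\otimes\varepsilon$ and $\varepsilon\otimes1$ from $W\otimes W$ to $W$ are
equivariantly homotopic. So we have constructed a left inverse of the bijection
$\iota_*$.
\end{proof}

\section{Ads of IP-spaces}\label{s:ip}

\begin{definition}
An \emph{IP-ad} of degree $k$ on $K$ is a functor $\sigma\mapsto X_\sigma$ to
compact $\partial$-IP-spaces (in Euclidean spaces) and PL embeddings, such that
$\dim X_\sigma=\dim\sigma-k$ and $\colim_{\tau\subset\partial\sigma}X_\tau$ maps
bijectively to $\partial X_\sigma$. It comes with a natural chain map from $w$
to PL chains, which sends $\sigma$ to an orientation cycle of $X_\sigma$. The
empty space is allowed in every dimension.
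\end{definition}

The \emph{total space} $X_K=\colim_{\sigma\in K}X_\sigma$ is an iterated pushout
along PL embeddings. It is therefore a polyhedron \cite[2.27]{RS1}, and it is
the disjoint union of the interiors of the $X_\sigma$. We write $\rho^\vee_K$
for the dual cone of a cell $\rho$ in the barycentric subdivision of $K$, and
$\hat\rho$ for its vertex. If $K$ is a PL manifold, then $\rho^\vee_K$ is a ball
whose boundary coincides near $\hat\rho$ with $\rho^\vee_{\partial K}$. The next
proof is that of \cite[II.1.2]{BRS}; compare \cite[\S6]{LM1} and
\cite[\S4]{BLM}.

\begin{prop}\label{p:glue}
If $K$ is an oriented PL manifold, then $X_K$ is an oriented
$\partial$-IP-space with boundary $X_{\partial K}$, and the inclusions
$X_\rho\subset X_K$ preserve $c$. IP-ads form a multiplicative ad theory.
\end{prop}

\begin{proof}
Let $x$ be an interior point of $X_\rho$. We construct a germ of PL
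homeomorphism
\[
(X_\rho\times\rho^\vee_K,(x,\hat\rho))\to(X_K,x)
\]
that takes $X_\rho\times\rho^\vee_\tau$ to $X_\tau$ for each $\tau\supset\rho$.
Start with the identity for $\tau=\rho$, and suppose the germ is defined over
$\partial\tau$. Near $x$ the space $X_\tau$ is a collar on $X_{\partial\tau}$.
Near $\hat\rho$ the ball $\rho^\vee_\tau$ is a collar on
$\rho^\vee_{\partial\tau}$. So the germ extends over $\tau$ as a product.

Hence $X_K$ is locally the product of the interior of some $X_\rho$ with a
Euclidean space, or with a half-space at the points of $X_{\partial K}$. Local
collars give a global one \cite[2.25]{RS1}, and the image of the fundamental
cycle of $K$ orients $X_K$. This proves the first assertion. Applied to
subdivided cells, it gives the gluing axiom. The cylinder is
$X_\sigma\times I$, the product is $X_\sigma\times Y_\tau$, and the remaining
axioms are immediate.
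\end{proof}

We write $\bQ_\ip$ and $\bM_\ip$ for the resulting spectra. Taking $K$ to be one
closed cell shows that all the embeddings in an IP-ad preserve $c$, as is
required in \cite{BLM}. So $c$, $\cB$ and $\cC$ are defined on every total space
and on its coverings.

\begin{lemma}\label{l:exc}
Let $X$ be an IP-ad on $L$, let $\tau$ be a maximal cell, and let
$L'=L-\{\tau\}$. Then
$\cC(X_\tau,\partial X_\tau)\to\cC(X_L,X_{L'})$ is a quasi-isomorphism. The same
holds for $\cB$, and for the preimages of these pairs in any covering of $X_L$.
\end{lemma}

\begin{proof}
Let $V$ be an open collar of $\partial X_\tau$. Shrinking $V$ preserves $c$, so
we may replace the pairs by $(X_\tau,V)$ and $(X_L,X_{L'}\cup V)$. By (I1), both
have the homology of $(X_\tau-\partial X_\tau,V-\partial X_\tau)$. The argument
lifts to coverings.
\end{proof}

\section{The symmetric signature on the spectrum level}\label{s:sig}

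\subsection{A perversity compatible with products}

\begin{lemma}\label{l:g}
The function
\[
g(a,b)=\max\{e(a),\ e(b),\ \lceil(a+b)/2\rceil\}
\]
is a symmetric K\"unneth function with $g(a,a)=a$. Both $e$ and $g$ are
nondecreasing and subadditive.
\end{lemma}

\begin{proof}
Each of the three entries is a nondecreasing subadditive function of $(a,b)$,
hence so is their maximum. Clearly $g(a,0)=e(a)$. For $a,b>0$ the maximum is
$\lceil(a+b)/2\rceil$. In that case $e(a)+e(b)-g(a,b)$ is $2$ if $a$ and $b$ are
both even, and is $1$ otherwise.
\end{proof}

Put $\cD(X)=IS^g(X\times X)$, with $\Z/2$ exchanging the factors. We obtain
natural equivariant maps
\[
\cB(X)\xrightarrow{\ \Delta\ }\cD(X)\xleftarrow{\ \times\ }\cC(X)\otimes\cC(X),
\]
and the second is a quasi-isomorphism by (I3).

\subsection{Models}

\begin{definition}\label{d:model}
Let $X$ be an IP-ad on a prismatic complex. A \emph{model} of $X$ consists of
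\begin{itemize}
\item[(a)] a natural chain map $\xi:w_\sigma\to\cB(X_\sigma)$ such that each
$\xi(\sigma)$ represents $\Gamma_{X_\sigma}$;
\item[(b)] data $(C,D,\beta,\varphi)$ as in the definition of a relaxed ad, not
assumed nondegenerate, and trivial wherever $X_\sigma$ is empty;
\item[(c)] natural quasi-isomorphisms $C_\sigma\to\cC(X_\sigma)$ and
$D_\sigma\to\cD(X_\sigma)$, the second equivariant, which carry $\beta$ to the
cross product and $\varphi$ to $\Delta\xi$.
\end{itemize}
\end{definition}

\begin{prop}\label{p:model}
{\rm(i)} In every model, $(C,D,\beta,\varphi)$ is a relaxed ad.

{\rm(ii)} A model over a subcomplex extends to a model of $X$.
\end{prop}

\begin{proof}
(i) We claim that $C_L\to\cC(X_L)$ is a quasi-isomorphism for every subcomplex
$L$. With the notation of Lemma \ref{l:exc} we have
$C_L/C_{L'}=C_\tau/C_{\partial\tau}$, so the claim follows from that lemma and
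the five lemma, by induction on the number of cells. Therefore the maps
\[
C_\sigma\to\cC(X_\sigma),\qquad
C_\sigma/C_{\partial\sigma}\to\cC(X_\sigma,\partial X_\sigma)
\]
are quasi-isomorphisms. The first is a chain equivalence, as both complexes are
free. By (c), their tensor product takes the image of
$\beta_*^{-1}[\varphi(\sigma)]$ to the class $\delta$ of (I5). Nondegeneracy
follows.

(ii) It suffices to extend from $\partial\sigma$ to $\sigma$ when $X_\sigma$ is
nonempty. The cycle $\xi(\partial\sigma)$ represents the orientation class of
$\partial X_\sigma$ in ordinary homology, as one sees at regular points of the
faces. By (I4) it represents $\partial\Gamma_{X_\sigma}$. So we can choose a
representative $\xi(\sigma)$ of $\Gamma_{X_\sigma}$ with exactly this boundary.

Let $C_\sigma$ be the mapping cylinder of
$C_{\partial\sigma}\to\cC(X_\sigma)$. Let $E$ be the pushout of the
$\Z/2$-complexes
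\[
(C_\sigma\otimes C_\sigma)\oplus w_\sigma\ \longleftarrow\
(C\otimes C)_{\partial\sigma}\oplus w_{\partial\sigma}\
\xrightarrow{\ (\beta,\varphi)\ }\ D_{\partial\sigma},
\]
where the action on $w$ is trivial. The left arrow is a degreewise split
monomorphism, hence so is $D_{\partial\sigma}\to E$. The cross product, the map
$\Delta\xi$ and the given map on $D_{\partial\sigma}$ define an equivariant map
$E\to\cD(X_\sigma)$. Let $D_\sigma$ be its mapping cylinder, and let $\beta$ and
$\varphi$ be the evident maps through $E$. Then $\beta$ is a quasi-isomorphism
because the cross product is one.
\end{proof}

The proof allows $\xi$ and $C\to\cC(X)$ to be prescribed in advance. It also
allows all $C_\sigma$ to be finite: by (I2), instead of taking a mapping
cylinder we can attach finitely many generators to $C_{\partial\sigma}$.

Let $\bM_\md$ be the symmetric spectrum formed from IP-ads with a model. By
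Proposition \ref{p:model}(ii) and Lemma \ref{l:lift}, forgetting the model is a
weak equivalence.

\begin{definition}\label{d:sig}
The map $\Sig$ is given by the two forgetful maps
\[
\bM_\ip\xleftarrow{\ \simeq\ }\bM_\md\longrightarrow\bM_\rel,
\]
and likewise for the spectra $\bQ$. Since $\bM_\ip$ is connective, $\Sig$ lifts
uniquely to the connective cover $\BL^\bullet$. We use the same name for the
lift.
\end{definition}

\begin{prop}\label{p:compute}
Let $X$ be an IP-ad of positive degree on a simplicial pair, and let $\xi$ and
$C\to\cC(X)$ be as in Definition \ref{d:model}. There is a natural chain map
$\psi:w\to(C\otimes C)^\hf$ with a natural homotopy
\begin{equation}\label{e:psi}
\times\circ\psi\ \simeq\ \Delta\circ\xi:\ w_\sigma\to\cD(X_\sigma)^\hf.
\end{equation}
For every such $\psi$, the pair $(C,\psi)$ is a symmetric ad which represents
the image under $\Sig$ of the class of $X$.
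\end{prop}

\begin{proof}
Complete the data to a model. This lifts the classifying map of $X$ to
$\bM_\md$, so the relaxed ad of the model represents the image class. As
$D^\hf\to\cD(X)^\hf$ is an objectwise quasi-isomorphism, \eqref{e:psi} is
equivalent to the condition in Lemma \ref{l:cmp}.
\end{proof}

\begin{remark}
The map $\Sig$ is the one in \cite{BLM}. Indeed, Proposition \ref{p:model} also
holds for the smallest K\"unneth function, which is the one used there. Our
models and the ads of \cite{BLM} are all models in this wider sense, so both
zigzags map to a common one.
\end{remark}

\section{The fundamental class in $L$-homology}\label{s:class}

The aim of this section is the following result.

\begin{thm}\label{t:class}
The map $\Sig$ gives each closed oriented $n$-dimensional IP-space $X$ a class
$[X]_\BL\in\BL^\bullet_n(X)$ such that

{\rm(i)} orientation preserving PL homeomorphisms preserve $[X]_\BL$, and

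{\rm(ii)} for a PL manifold, $[X]_\BL$ is Ranicki's fundamental class.
\end{thm}

We first identify the homology theory of $\bM_\ip$. Let $X$ be an IP-ad on
$(N,B)$, where $N$ is a compact oriented PL manifold. For each cell
$\sigma\not\subset B$ the space $\sigma-B$ is contractible. So there is a map
$p:X_N\to N-B$ with $p(X_\sigma)\subset\sigma$, unique up to homotopy through
such maps.

\begin{prop}\label{p:T}
There is an isomorphism of homology theories $T:(\bM_\ip)_*\to\Omega^\ip_*$ with
the following property. If $X$ is an IP-ad on $(N,B)$ and $N$ is a sphere, then
$T$ takes the Alexander dual of the class of $X$ to the class of
$p:X_N\to N-B$.
\end{prop}

The proof is at the end of the section.

\begin{definition}
Let $[X]_\BL=\Sig_*T^{-1}[\id_X]$, where $[\id_X]\in\Omega^\ip_n(X)$ is the
class of the identity map.
\end{definition}

Part (i) of the theorem is now clear, since $f_*[X]_\BL$ depends only on the
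bordism class of a map $f$.

\subsection{Dual cones}\label{ss:dual}
We recall Ranicki's cycles \cite[\S12]{Ra}. Triangulate $X$ by a subcomplex
$K\subset\partial\Delta^{m+1}$ with $m>n$. The cells $\sigma^*$ dual to the
simplices $\sigma$ of $\partial\Delta^{m+1}$ form a complex $N$, which is again
isomorphic to the boundary of a simplex. Those with $\sigma\notin K$ form a
subcomplex $B$, and $X$ is a deformation retract of $N-B$. By Alexander duality,
an $(N,B)$-ad of degree $m-n$ represents an $n$-dimensional homology class of
$X$. Such ads are called \emph{cycles}.

The dual cones
\[
X_{\sigma^*}=X\cap\sigma^*=\sigma^\vee_K
\]
form a cycle of IP-spaces. To see this, note that $\sigma_K^\vee$ is the cone on
the union of the $\tau^\vee_K$ with $\tau\supsetneq\sigma$, so this union is
collared in it. The product of the open cone with $\R^{\dim\sigma}$ is PL
homeomorphic to an open subset of $X$, so the open cone is an IP-space. Finally,
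duality in the sphere identifies $w_N/w_B$ with the simplicial cochains of $K$,
regraded. The cap product with the orientation cycle of $X$ is a chain map which
takes the cochain dual to $\sigma$ to an orientation cycle of $\sigma^\vee_K$.
The fundamental cycle $z\in w_N/w_B$ corresponds to the cochain $1$, and so goes
to the orientation cycle of $X$.

The total space of this cycle is $X$, and we may take $p$ to be the inclusion.
By Proposition \ref{p:T} the cycle represents $T^{-1}[\id_X]$. Consequently
\emph{any symmetric ad $(C,\psi)$ obtained from the dual cones as in Proposition
\ref{p:compute} is a cycle for $[X]_\BL$.} Nothing is lost by passing to the
periodic spectrum here: $\BL^\bullet_n(X)\to(\bM^\Z)_n(X)$ is injective because
$\dim X=n$.

\begin{proof}[Proof of Theorem \ref{t:class}(ii)]
For a PL manifold $c=0$, so all our complexes are singular chain complexes.
Ranicki's class is given by the following cycle \cite[9.13, 16.16]{Ra}. The
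complex $C_{\sigma^*}$ consists of the simplicial chains of $\sigma_K^\vee$, the
map $\xi$ is given by the simplicial orientation cycles, and $\psi$ is the
composite of $\xi$ with the Alexander--Whitney--Steenrod diagonal. This diagonal
is the restriction of a natural equivariant map
$W\otimes S_*(Y)\to S_*(Y)\otimes S_*(Y)$. By acyclic models, its composite with
the cross product is naturally and equivariantly homotopic to
$\varepsilon\otimes\Delta$ (compare \cite[\S5.2]{FM1}). So \eqref{e:psi} holds.
\end{proof}

\subsection{Proof of Proposition \ref{p:T}}\label{ss:T}
We combine mock bundle duality \cite[Chapter II]{BRS} with a geometric
description of homology as in \cite{Ja}. Write $E=\bQ_\ip$. For a CW pair
$(Z,A)$, the Pontrjagin--Thom construction gives
\[
E_n(Z,A)=\colim_k\,\Omega^{\mathrm{fr}}_{n+k}\bigl((E_k,*)\times(Z,A)\bigr).
\]
An element is thus represented by a compact framed $(n+k)$-manifold $N$ with
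$\partial N=B\cup B'$, a class $x\in E^k(N,B)$, and a map $f:(N,B')\to(Z,A)$. It
is the image under $f$ of the Poincar\'e dual of $x$. Choose a ball
decomposition of $N$, represent $x$ by an IP-ad $X$, and put
\[
T(N,x,f)=[\,fp:(X_N,X_{B'})\to(Z,A)\,].
\]

By Proposition \ref{p:glue} this is a singular $\partial$-IP-space, and bordant
ads give the same class. Given a bordism between two triples, extend their ball
decompositions over it and represent its cohomology class by an ad. The total
space of this ad shows that $T$ is well defined. Increasing $k$ replaces $N$ by
$I\times N$ and reindexes $X$, which leaves the total space unchanged. The map
$T$ is additive and natural. It commutes with boundary maps because
$\partial X_N=X_{B'}$. On a point it is the isomorphism of (Q1), since an ad on
$(\Delta^{n+k},\partial\Delta^{n+k})$ is a closed IP-space. As $\Omega^\ip_*$ is
a homology theory \cite[\S5]{Pa}, $T$ is an isomorphism.

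Now let $N$ be a sphere and $B$ any subcomplex. Let $N_0$ be the complement of
an open regular neighborhood of $B$. The Alexander dual of $x\in E^k(N,B)$ is
the Poincar\'e dual of the corresponding class in $E^k(N_0,\partial N_0)$. Ads
for these two classes are bordant relative to $B$, over a cylinder $N\times I$
subdivided at one end. So their total spaces are bordant in $N-B$, which is the
stated property. \qed

\section{Assembly and the symmetric signature}\label{s:asm}

Let $X$ be a closed oriented IP-space of dimension $n$. Let $r:X\to B\pi$ be a
map, with $\pi$ discrete, and let $\tilde X$ be the induced covering. For a
complex $E$ of $\Z\pi$-modules write $E_{h\pi}=F\otimes_{\Z\pi}E$, where $F$ is
a free resolution of $\Z$. If $E$ is free and bounded below, then
$E_{h\pi}\to E/\pi$ is a quasi-isomorphism. Consider the maps
\begin{equation}\label{e:zig}
\cB(X)\longleftarrow\cB(\tilde X)_{h\pi}\xrightarrow{\ \Delta\ }
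\bigl(\cD(\tilde X)_{h\pi}\bigr)^\hf\xleftarrow{\ \times\ }
\bigl((\cC(\tilde X)\otimes\cC(\tilde X))_{h\pi}\bigr)^\hf.
\end{equation}
The last is a quasi-isomorphism by (I3). So is the first. Indeed, build $X$ by
attaching one dual cone $Y$ at a time. The covering is trivial over $Y$, so by
Lemma \ref{l:exc} the map on relative terms is the quasi-isomorphism
\[
(\Z\pi\otimes\cB(Y,\partial Y))_{h\pi}\to\cB(Y,\partial Y).
\]
Thus $\Gamma_X$ determines a homology class $\varphi_X$ in the last complex of
\eqref{e:zig}.

\begin{definition}
The \emph{symmetric signature} $\sigma^*(r)\in L^n(\Z\pi)$ is the class of a
finite symmetric Poincar\'e complex $(P,\psi)$ over $\Z\pi$ which has a
quasi-isomorphism $P\to\cC(\tilde X)$ taking $[\psi]$ to $\varphi_X$.
\end{definition}

Any two such complexes are homotopy equivalent, and the next theorem shows that
one exists. In \cite{FM1} and \cite[\S8]{BLM} the symmetric signature is defined
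by the same zigzag, with ordinary coinvariants and the smallest K\"unneth
function. Since \eqref{e:zig} maps to that zigzag, $(P,\psi)$ also represents
the invariant defined there.

\begin{thm}\label{t:asm}
The class $\sigma^*(r)$ is defined, and the assembly map
$\alpha:\BL^\bullet_n(B\pi)\to L^n(\Z\pi)$ takes $r_*[X]_\BL$ to $\sigma^*(r)$.
\end{thm}

\begin{proof}
Choose $\xi$ and a cycle $(C,\psi)$ for $[X]_\BL$ as in Subsection
\ref{ss:dual}, with $C$ finite. For a functor $E$ on $N$ that vanishes on $B$,
put
\[
\tilde E=\colim_{\tilde\sigma}E_{\sigma^*}.
\]
Here $\tilde\sigma$ runs through the simplices of $\tilde X$, ordered by reverse
inclusion, and $\sigma$ is its image in $K$. We apply this to $C$, and to $w$
with the cells of $B$ divided out. The complexes $\tilde C$ and $\tilde w$ are
finite over $\Z\pi$, and $\tilde w/\pi=w_N/w_B$ contains the cycle $z$. The map
$\psi$ induces
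\[
\tilde\psi:\tilde w/\pi\to\bigl((\tilde C\otimes\tilde C)/\pi\bigr)^\hf.
\]
The pair $(\tilde C,\tilde\psi(z))$ is Ranicki's assembly of the cycle. It is a
Poincar\'e complex, and it represents $\alpha r_*[X]_\BL$
(\cite[\S\S9, 14]{Ra}; see also \cite{DR}).

Each $\tilde\sigma$ specifies a lift of $\sigma^\vee_K$ to $\tilde X$. These
lifts give equivariant maps
\[
\tilde C\to\cC(\tilde X),\qquad\tilde\xi:\tilde w\to\cB(\tilde X).
\]
The first is a quasi-isomorphism, again by Lemma \ref{l:exc} and induction over
the dual cones. On relative terms it is the tensor product of $\Z\pi$ with the
quasi-isomorphism
$C_{\sigma^*}/C_{\partial\sigma^*}\to\cC(\sigma^\vee_K,\partial\sigma^\vee_K)$.

Regard $z$ as a class in $H_n(\tilde w_{h\pi})$. Its image under $\tilde\xi$
maps to $[\xi(z)]\in H_n\cB(X)$, which is $\Gamma_X$ by (I4). The homotopy
\eqref{e:psi} is natural, so it too lifts along the dual cones, to an
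equivariant homotopy of maps $\tilde w\to\cD(\tilde X)^\hf$. Evaluating on $z$
shows that $\tilde\psi(z)$ and $\tilde\xi(z)$ have the same image in the
homology of the third complex of \eqref{e:zig}. That is, $\tilde\psi(z)$ maps to
$\varphi_X$.
\end{proof}

A \emph{stratified homotopy equivalence} is a homotopy equivalence which,
together with its inverse and the two homotopies, preserves the codimension of
strata for given stratifications.

\begin{prop}\label{p:inv}
If $f:X'\to X$ is an orientation preserving stratified homotopy equivalence of
closed IP-spaces, then $\sigma^*(rf)=\sigma^*(r)$.
\end{prop}

\begin{proof}
We argue as in \cite[\S5.5]{FM1}. Since $e$ and $g$ are nondecreasing, the given
stratifications define subcomplexes of $\cB$, $\cC$ and $\cD$. By (I2) and (I3)
we may use these in \eqref{e:zig}. Then $f$ induces a map of zigzags. It takes
$\Gamma_{X'}$ to $\Gamma_X$ by (I4), and hence $\varphi_{X'}$ to $\varphi_X$.
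The map $\cC(\tilde X')\to\cC(\tilde X)$ is a chain equivalence, so any complex
that represents $\sigma^*(rf)$ also represents $\sigma^*(r)$.
\end{proof}

\section{Higher signatures and the stratified Novikov conjecture}\label{s:nov}

The signature of symmetric Poincar\'e complexes identifies
$\BL^\bullet\otimes\Q$ with a sum of Eilenberg--MacLane spectra. This gives an
isomorphism of homology theories
\[
S:\BL^\bullet_n(Z)\otimes\Q\cong\bigoplus_{i\ge0}H_{n-4i}(Z;\Q).
\]

The classes $L_j(X)\in H_j(X;\Q)$ of a closed oriented $n$-dimensional IP-space
are defined by Thom's method (\cite{GM}, \cite[\S9.4]{Fr}). Let $q>n+1$, let
$f:X\times S^q\to S^{j+q}$ be simplicial, and let $F$ be the preimage of an
interior point of a top simplex. If $u$ is the generator of $H^{j+q}(S^{j+q})$,
then
\begin{equation}\label{e:thom}
\langle f^*u,\,L_j(X)\times[S^q]\rangle=\sign(F).
\end{equation}
By Serre's theorem the classes $f^*u$ span $H^{j+q}(X\times S^q;\Q)$, so these
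equations determine $L_j(X)$. Write $L(X)=\sum_jL_j(X)$.

\begin{lemma}\label{l:L}
$S[X]_\BL=L(X)$.
\end{lemma}

\begin{proof}
The composite $\ell=S\circ\Sig_*\circ T^{-1}$ is a transformation of homology
theories. By Proposition \ref{p:compute}, on a point it sends an IP-space to the
signature of its cup product form. By \cite{FM2} this is the signature of its
intersection form.

Let $f$ be as above. The preimage of a small disk $D^{j+q}$ is
$F\times D^{j+q}$. Hence $F$ is an IP-space, and the class of $f$ in
$\Omega^\ip_{n+q}(S^{j+q},*)$ is the $(j+q)$-fold suspension of $[F]$. Since
$\ell$ is natural and commutes with suspension,
\[
\langle f^*u,\ell[\id_{X\times S^q}]\rangle=\langle u,\ell[f]\rangle=\sign(F).
\]
Relative to $X\times*$, the class $[\id_{X\times S^q}]$ is the $q$-fold
suspension of $[\id_X]$. So the component of $\ell[\id_{X\times S^q}]$ in degree
$j+q$ is $\ell[\id_X]_j\times[S^q]$. Thus $\ell[\id_X]_j$ satisfies
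\eqref{e:thom}.
\end{proof}

The \emph{higher signatures} of $r:X\to B\pi$ are the numbers
$\langle a,r_*L(X)\rangle$ with $a\in H^*(B\pi;\Q)$. The \emph{strong Novikov
conjecture} for $\pi$ says that $\alpha\otimes\Q$ is injective.

\begin{thm}\label{t:nov}
Suppose that $\pi$ satisfies the strong Novikov conjecture. Let $f:X'\to X$ be
an orientation preserving stratified homotopy equivalence of closed IP-spaces.
Then $(rf)_*L(X')=r_*L(X)$ for every $r:X\to B\pi$. In particular this holds for
the classifying map of the universal cover when $\pi=\pi_1X$.
\end{thm}

\begin{proof}
By Theorem \ref{t:asm} and Proposition \ref{p:inv}, the classes
$(rf)_*[X']_\BL$ and $r_*[X]_\BL$ have the same assembly. They are therefore
rationally equal. Apply $S$ and Lemma \ref{l:L}.
\end{proof}

\section{Commutativity and the product formula}\label{s:comm}

As in \cite[\S18]{LM1} and \cite[\S3]{LM2}, Cartesian and tensor products are
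taken to be strictly associative and unital, with the trivial objects as strict
zeros.

\begin{thm}\label{t:comm}
There is a strictly commutative diagram of symmetric ring spectra and ring maps
\[
\xymatrix{
\bM_\ip&\bA_\ip\ar[l]_\simeq\ar[r]^\simeq&\bM_\ip^\comm\\
\bM_\md\ar[u]^\simeq\ar[d]&\bA_\md\ar[l]_\simeq\ar[r]^\simeq\ar[u]^\simeq\ar[d]&
\bM_\md^\comm\ar[u]^\simeq\ar[d]\\
\bM_\rel&\bA_\rel\ar[l]_\simeq\ar[r]^\simeq&\bM_\rel^\comm
}
\]
whose left column is $\Sig$ and whose right column consists of commutative ring
spectra. Hence $\Sig$ and its lift to $\BL^\bullet$ are $E_\infty$ ring maps up
to weak equivalence.
\end{thm}

\begin{proof}
\emph{Step 1: products of models.} By \eqref{e:c}, \eqref{e:cross} and the
monotonicity and subadditivity in Lemma \ref{l:g}, there are cross products
\[
\mathcal E(X)\otimes\mathcal E(Y)\to\mathcal E(X\times Y)
\qquad(\mathcal E=\cB,\ \cC,\ \cD).
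\]
For $\cD$ we also exchange the two middle factors of
$X\times X\times Y\times Y$. These products are associative, unital and
commutative, and they commute with $\Delta$ and $\times$, by the corresponding
properties and the naturality of the shuffle product. For $\cC$ the product is a
quasi-isomorphism by (I3) and (I2), since $e(a+b)$ is a K\"unneth function. By
(I3) it is then one for $\cD$. By (I4),
$\Gamma_X\times\Gamma_Y=\Gamma_{X\times Y}$.

So the tensor product of models of two IP-ads, followed by these maps, is a
model of the product ad. The unit is a point with the model $C=D=\Z$. The
symmetries of the Cartesian and tensor products together give an isomorphism of
ads with models. Both forgetful maps strictly preserve products, units and
symmetries.

\emph{Step 2: the operad action.} In each of the three theories, replace every
set of ads by the nerve of the groupoid of ads and isomorphisms. Realizing gives
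a symmetric ring spectrum $\bM'$ and a ring map $\bM\to\bM'$.

This map is a weak equivalence. Indeed, a $p$-simplex of the nerve is an ad
$F_0$ with the extra datum of a string $F_0\cong\dots\cong F_p$. A string given
over a subcomplex $L$ extends: put $F_i(\sigma)=F_0(\sigma)$ for
$\sigma\notin L$, and transport the structure maps along the isomorphisms. By
Lemma \ref{l:lift}, each nerve degree has the homotopy type of $M_k$ when
$k\ge1$. (For $\bM_\md$, apply the lemma to the forgetful map to IP-ads.) So the
degeneracies from nerve degree $0$ are weak equivalences, and hence so is
$M_k\to M_k'$.

Let $E\Sigma_j$ be the groupoid with object set $\Sigma_j$ and exactly one
morphism between any two objects. Given ads $F_i$ on products of simplices $P_i$
and $\eta\in\Sigma_j$, multiply the $F_i$ in the order $\eta$. Transport the
result to $P_1\times\dots\times P_j$ by permuting the factors of the cells and
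of $w$. The symmetries give canonical isomorphisms between the ads obtained for
different $\eta$. We get functors of groupoids
\[
E\Sigma_j\times\ad^{k_1}(P_1)\times\dots\times\ad^{k_j}(P_j)\to
\ad^{k_1+\dots+k_j}(P_1\times\dots\times P_j).
\]
They satisfy the identities of an operad action by the coherence theorem, as for
any permutative category \cite{May}. Their value is trivial if some $F_i$ is
trivial. They commute with face maps, with permutations of the factors of each
$P_i$, and with suspension in each variable, since these operations only
restrict or reindex an ad. Thus $\bM'$ is an algebra over the Barratt--Eccles
operad $E\Sigma_*$, and the suboperad $\Sigma_*$ gives its ring structure. By
Step 1 both forgetful maps are maps of algebras. (The action in \cite[\S6]{LM2}
is related: it chooses an order of multiplication for each cell.)

\emph{Step 3: rectification.} We may form all realizations in simplicial sets.
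By \cite[Theorems 1.3 and 1.4]{EM}, the forgetful functor from commutative
symmetric ring spectra to $E\Sigma_*$-algebras is a right Quillen equivalence
for the positive stable model structures. Let $\bM''\to\bM'$ be a functorial
cofibrant replacement, and let $\bM^\comm$ be the value of the left adjoint on
$\bM''$. The unit $\bM''\to\bM^\comm$ is then a weak equivalence. Put
$\bA=\bM\times_{\bM'}\bM''$. Since $\bM''\to\bM'$ is a trivial fibration in
positive levels, both projections from $\bA$ are weak equivalences. The ring
maps $\bM\leftarrow\bA\to\bM^\comm$ are natural, which gives the diagram.

Finally, a map from a connective $E_\infty$ ring lifts to the connective cover
of its target as an $E_\infty$ map.
\end{proof}

\begin{thm}\label{t:prod}
For closed oriented IP-spaces, $[X\times Y]_\BL=[X]_\BL\times[Y]_\BL$.
\end{thm}

\begin{proof}
By Theorem \ref{t:comm} it suffices to show that $T$ preserves products. The
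product of two triples in Subsection \ref{ss:T} is
$(N\times N',x\times x',f\times f')$, and the total space of a product ad is the
product of the total spaces. So we need only check that, for ads $F$ and $F'$ on
simplicial pairs, $F\times F'$ represents the product of their classes. By the
definition of the ring structure, this product is represented by the map
$N\times N'\to M_j$ that classifies $F\times F'$, where $j$ is the sum of the
degrees.

Each cell of $M_j$ is an ad $G$ on a product of simplices $P$. By induction on
$\dim P$ and Lemma \ref{l:ext}, choose a bordism from $G$ to an ad on the
standard triangulation of $P$, compatibly with faces. Use the cylinder if $G$
lies in $Q_j$, and the trivial bordism if $G$ is trivial. The triangulated ends
define a retraction $M_j\to Q_j$, which is a homotopy inverse of the inclusion
by (Q2). The composite $N\times N'\to M_j\to Q_j$ classifies an ad bordant to
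$F\times F'$, as required.
\end{proof}

\end{document}
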